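\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\newcommand{\Bef}{B_{\mathrm{EF}}}
\newcommand{\Bs}{B_{\mathrm{sing}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\begin{document}
\title{A Short Proof of the Asymptotic Subsidy Theorem for Envy-Free Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Asymptotic Subsidy Theorem}
\institute{}
\maketitle

\begin{abstract}
Wu recently determined how much money is needed to divide $m=qn+r$ goods among $n$ agents without envy, when $q$ is fixed and item values are i.i.d.\ with a density on $[0,1]$ bounded above and away from zero. The answer is about $n-r$ if $r\ge1$ and of order $\log n$ if $m=n$. We give a shorter and more elementary proof, with the same error terms, constants and algorithmic guarantees. For $q\ge1$, one lemma based on Hoeffding's inequality yields the upper bound, the lower bound, and the reduction of the square case to matchings. For $m=n$, we add a dummy good that each agent values as much as her favorite real good. The statistic that governs the subsidy then becomes the water level of a uniformly random point of a simplex, and its limit law takes one line to compute. No forest decomposition, matrix--tree theorem or Jacobian is needed.
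\end{abstract}

\section{Introduction}

When goods cannot be split, every way of dividing them may leave some agent preferring the share of another. Money from an outside source repairs this. Halpern and Shah~\cite{HS} identified the allocations that payments can make \emph{envy-free} (EF). Brustle et al.~\cite{Brustle} showed that a total of $n-1$ is always enough for $n$ additive agents whose item values are at most one.

Wu~\cite{Wu} found the amount needed in a random instance. His answer, shown in Table~\ref{tab:summary}, is easy to state, but its proof has many parts. For a nonzero remainder, the upper bound comes from the diameter of an expanding random digraph. The lower bound splits into two cases, each with its own covering estimates. For $m=n$, the proof computes the joint density of the optimal payments. It sums over forests with the matrix--tree theorem, cancels the resulting determinant against a Jacobian, and then derives the law of the number of unpaid agents. This suggests the following question.
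\begin{quote}
\emph{Can the classification, including the constants in the logarithmic case, be obtained by elementary counting?}
\end{quote}

\paragraph{Our contributions.}
We show that it can, by reproving Theorems~1--3 of~\cite{Wu} in full. There are two main simplifications.

The first is to track the number of goods plus the money that an agent holds. In an EF outcome, a high value of this quantity spreads from one agent to almost all agents in two steps. If the bundles were fixed in advance, it reaches everyone in a third step. This single argument replaces the expansion lemma, both covering lemmas and the case distinction.

The second is a dummy good for the square case. It turns the least EF payments into the canonical payments of a market with $n$ agents and $n+1$ goods. In such a market, the choice probabilities of a newcomer are uniform on the simplex. This is a result of Xu~\cite{Xu}, for which we include a one-paragraph proof. We show that removing the dummy pours its probability onto the least popular goods until they are level. This replaces the entire density computation.

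We keep from~\cite{Wu} the two algorithms, the idea of passing payments along highly valued sets, the upper bound for $q=0$, and the comparison of the subsidy with the smallest choice share. All of these are proved again here. The zero-subsidy entry for $q\ge2$ is an earlier theorem, which we quote just as~\cite{Wu} does. Nothing else depends on it.

\begin{table}[t]
\caption{The minimum subsidy for $m=qn+r$ goods and fixed $q$. The first row assumes $r/n\to\lambda<1$.}
\label{tab:summary}
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
Regime & Minimum subsidy & Argument used here\\
\midrule
$q=0$, $r\ge1$ & $n-r+O_p(1)$ & exponential variables\\
$q\ge1$, $r\ge1$ & $n-r+o_p(n)$ & three-step propagation\\
$q=1$, $r=0$ & $\Theta_p(\log n)$ & dummy good and water level\\
$q\ge2$, $r=0$ & $0$ w.h.p. & quoted from~\cite{MS}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

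The proof draws on fair division and on the assignment problem.

\paragraph{Random instances and subsidies.}
Dickerson et al.~\cite{Dickerson} began the study of EF allocations under random valuations, and Manurangsi and Suksompong~\cite{MS} discovered the role of divisibility. Halpern and Shah~\cite{HS} expressed the least payments for a given allocation as longest paths. Choo et al.~\cite{Choo} combined this with a maximum-weight matching when there is one good per agent. Wu~\cite{Wu} joined the two subjects, and his is the only earlier proof of the classification that we know.

\paragraph{Prices in the assignment problem.}
The description of extreme prices by differences of optimal values goes back to Leonard~\cite{Leonard}. Hassidim and Romm~\cite{HR} showed that prices in random assignment games are nearly equal. Deleting one column at a time from a matrix with a spare column is central to Nair, Prabhakar and Sharma~\cite{NPS}, and W\"astlund~\cite{Wastlund} uses an auxiliary vertex of a different kind. Mordant~\cite{Mordant} obtains the density of dual prices through the matrix--tree theorem. Closest to our square case is Xu~\cite[Section~2.1]{Xu}, who proves the uniform law of Lemma~\ref{lem:uniform} by a bijection between subsets and load vectors. Related bijections appear in Postnikov~\cite{Postnikov} and in Loho and Smith~\cite{LS}. Our addition is the passage from this law to the least nonnegative payments, in Lemmas~\ref{lem:dummy} and~\ref{lem:level}.

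\section{Preliminaries}

The agents are $N=[n]$ and the goods are $M=[m]$, where $m=qn+r$, the integer $q\ge0$ is fixed, and $0\le r=r_n<n$. Valuations are additive. The item values $v_i(j)$ are independent, with a common density $f$ on $[0,1]$ satisfying $0<\alpha\le f\le\beta<\infty$. Their distribution function $F$ therefore obeys
\begin{equation}\label{eq:F}
1-\beta s\le F(1-s)\le e^{-\alpha s}\qquad(s\ge0).
\end{equation}
In particular, one minus the largest of $k$ item values is stochastically dominated by an exponential variable of rate $\alpha k$.

An \emph{outcome} is a partition $(A_1,\dots,A_n)$ of $M$ together with payments $x_1,\dots,x_n\ge0$. It is EF if $v_i(A_i)+x_i\ge v_i(A_j)+x_j$ for all $i,j\in N$, and its \emph{cost} is $\sum_ix_i$. We write $\Bef$ for the least cost of an EF outcome.

Unless stated otherwise, limits refer to $n\to\infty$, and w.h.p.\ means with probability tending to one. We write $Y_n=O_p(a_n)$ if $Y_n/a_n$ is tight and $Y_n=o_p(a_n)$ if it tends to zero in probability. We write $Y_n=\Theta_p(a_n)$ if both $Y_n/a_n$ and $a_n/Y_n$ are tight. Finally, $z_+=\max\{z,0\}$.

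Sections~\ref{sec:nonzero} and~\ref{sec:exact} state the results and explain how they fit together. Complete proofs are in Appendices~\ref{app:nonzero} and~\ref{app:exact}.

\section{Nonzero remainders}\label{sec:nonzero}

Independently of the valuations, fix a partition $P_1,\dots,P_n$ of $M$ into $r$ bundles of size $q+1$ and $n-r$ bundles of size $q$. Call an outcome \emph{balanced} if it is EF, hands out these bundles in some order, and has smallest payment zero.

\begin{theorem}[Wu]\label{thm:nonzero}
Let $1\le r<n$. If $q=0$, suppose also that $r/n\to\lambda<1$. Then
\[
\Bef=\begin{cases}n-r+O_p(1),&q=0,\\ n-r+o_p(n),&q\ge1.\end{cases}
\]
The same estimate holds uniformly for the costs of all balanced outcomes. A balanced outcome exists for every instance and can be found in $O(n^3)$ time.
\end{theorem}

The last sentence is standard. In $O(n^3)$ time, the Hungarian method~\cite{BDM} matches agents to bundles and finds dual prices $\psi_j$ such that each agent's bundle maximizes $v_i(P_j)-\psi_j$. Paying $\max_k\psi_k-\psi_j$ to the holder of $P_j$ gives a balanced outcome. This is Algorithm~1 of~\cite{Wu}, so the theorem covers every output of that algorithm.

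\subsection{The sparse case: $q=0$}

Here $m=r$, and we need two facts about exponential variables.

\begin{lemma}\label{lem:sparse}
Let $1\le m<n$ and $m/n\to\lambda<1$.
\begin{enumerate}
\item[(a)] Let $\eta$ be the $(m+1)$-st smallest of the numbers $\eta_i=1-\max_gv_i(g)$. Then $\E[(n-m)\eta]\le2/\alpha$.
\item[(b)] W.h.p., every set $U$ of $n-m$ agents satisfies
\[
\sum_{g\in M}\Bigl(1-\max_{i\in U}v_i(g)\Bigr)\le\frac{3}{\alpha(1-\lambda)}.
\]
\end{enumerate}
\end{lemma}

\paragraph{Proof overview for $q=0$.}
In any EF outcome, each agent without a good is paid at least $1-\eta$. In a balanced outcome, each of these agents is paid at most one, and the sum in (b) bounds all the other payments together.

\subsection{The case $q\ge1$}

The lemmas of this subsection allow $r=0$. Put
\[
d=q+1,\qquad \rho=n^{-1/5},\qquad L=\lceil4/\rho^2\rceil,\qquad \varepsilon=(d/\alpha)\rho^{1/d}.
\]
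A set $T$ of goods is \emph{small} if $|T|\le d$. Agent $i$ \emph{likes} a small set $T$ if $v_i(T)\ge|T|-\varepsilon$.

\begin{lemma}\label{lem:like}
W.h.p., all of the following hold.
\begin{enumerate}
\item[(a)] Every small set is liked by at least $L$ agents.
\item[(b)] For any $L$ disjoint small sets, fewer than $\rho n/2$ agents like none of them.
\item[(c)] Every agent likes at least $\rho n/2$ of the bundles $P_1,\dots,P_n$.
\end{enumerate}
\end{lemma}

The consequence we need is deterministic.

\begin{lemma}\label{lem:spread}
Suppose that (a)--(c) hold and $n$ is large.
\begin{enumerate}
\item[(i)] Every EF outcome with a bundle of at least $d$ goods costs at least
\[
(1-\rho/2)(d-2\varepsilon)n-m=n-r-o(n).
\]
\item[(ii)] In every balanced outcome, the numbers $|A_i|+x_i$ differ by at most $3\varepsilon$.
\end{enumerate}
\end{lemma}

\paragraph{Proof overview for $q\ge1$.}
If $r\ge1$, part (i) applies to every EF outcome. Part (ii) shows that a balanced outcome gives each agent at most $d+3\varepsilon$ in goods and money combined, which is the matching upper bound.

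\section{Exact divisibility}\label{sec:exact}

When $m=n$, a \emph{singleton outcome} is one that gives each agent one good. Let $\Bs$ be the least cost of an EF singleton outcome.

\begin{theorem}[Wu; Manurangsi and Suksompong for $q\ge2$]\label{thm:exact}
Let $m=qn$. Then $\Bef=0$ if $q=0$, and $\Bef=0$ w.h.p.\ if $q\ge2$. If $q=1$, an optimal singleton outcome can be computed in $O(n^3)$ time, $\Bef=\Bs$ w.h.p., and
\begin{equation}\label{eq:main}
\frac{\log n}{2\beta}-O_p(1)\le\Bef\le\frac{\log n}{2\alpha}+O_p(1).
\end{equation}
In particular, for each fixed $\gamma>0$, the ratio $\Bef/\log n$ lies w.h.p.\ between $\frac1{2\beta}-\gamma$ and $\frac1{2\alpha}+\gamma$, and so $\Bef=\Theta_p(\log n)$.
\end{theorem}

There is nothing to prove for $q=0$. For $q\ge2$, the theorem of~\cite{MS} states that an EF allocation of $qn$ goods without money exists w.h.p., provided that $c_1s^a\le1-F(1-s)\le c_2s^a$ on $(0,1]$ for some constants $a,c_1,c_2>0$. This holds here with $a=1$. From now on $m=n$.

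\subsection{Singleton reduction and computation}

We work with markets whose goods are $0,1,\dots,n$. Agent $i$ has a value vector $w_i\in\mathbb R^{n+1}$, and a vector $y\in\mathbb R^{n+1}$ attaches a payment to each good. Agent $i$ \emph{demands} the goods that attain
\[
u_i(y)=\max_j\bigl(w_i(j)+y_j\bigr).
\]
Let $c\in\mathbb Z_{\ge0}^{n+1}$ sum to the number of agents. A \emph{$c$-assignment} gives each agent one good and uses good $j$ exactly $c_j$ times. Let $W(c)$ be the largest total value of a $c$-assignment. We say that $y$ \emph{supports} $c$ if some $c$-assignment gives every agent a good she demands. Summing over the agents gives
\begin{equation}\label{eq:dual}
W(c)+c\cdot y\le\sum_iu_i(y),\qquad\text{with equality if $y$ supports $c$}.
\end{equation}
Write $\one$ for the all-ones vector and $e_j$ for the unit vectors. If $y_0=0$ and $y$ supports $b-e_j$ for every $j$, then~\eqref{eq:dual} gives
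\begin{equation}\label{eq:pivot}
y_j=W(b-e_j)-W(b-e_0)\qquad(0\le j\le n).
\end{equation}

\begin{lemma}\label{lem:pivot}
For any $n$ agents there is a vector $y$ with $y_0=0$ that supports $\one-e_j$ for every $j$. At $y$, each of these agents demands at least two goods.
\end{lemma}

By~\eqref{eq:pivot} with $b=\one$, this vector is unique. We call it the \emph{pivot vector} of the $n$ agents. We now make good $0$ a dummy by setting
\[
w_i(0)=\max_{j\in M}v_i(j),\qquad w_i(j)=v_i(j)\quad(j\in M).
\]
Let $x$ be the pivot vector of this market. In the square case, payments are thus indexed by goods.

\begin{lemma}\label{lem:dummy}
Some EF singleton outcome pays $x_j$ to the holder of each $j\in M$, and every EF singleton outcome pays that holder at least $x_j$. Hence $\Bs=\sum_jx_j$ and $\min_{j\in M}x_j=0$. This outcome can be computed in $O(n^3)$ time. Moreover, w.h.p.\ $\max_jx_j=O(n^{-1/10})$ and $\Bef=\Bs$.
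\end{lemma}

\paragraph{Proof sketch.}
Nonnegative payments ensure that nobody strictly prefers an unpaid dummy to her best real option. Minimality then follows from~\eqref{eq:dual}. The last sentence of the lemma is Lemma~\ref{lem:spread} with $d=2$.

\subsection{The logarithmic compensation scale}

Let $\Delta=\{\pi\in\mathbb R_{\ge0}^{n+1}:\pi_0+\dots+\pi_n=1\}$.

\begin{lemma}[Xu~\cite{Xu}]\label{lem:uniform}
Let $n$ agents have i.i.d.\ value vectors with a density on $\mathbb R^{n+1}$. Given these vectors, let $\pi_j$ be the probability that a further independent agent from the same distribution demands $j$ at their pivot vector. Then $\pi$ is uniformly distributed on $\Delta$.
\end{lemma}

Following~\cite{Wu}, let $V_1,\dots,V_n$ be fresh item values. Given $x$, the \emph{choice share} $p_j$ is the probability that $j$ maximizes $V_j+x_j$ over $M$. Put $h=\min_{j\in M}p_j$.

\begin{lemma}\label{lem:level}
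We have $p_j=h$ for every $j\in M$ with $x_j=0$. The variable $h$ has the same law as the unique solution $t$ of
\begin{equation}\label{eq:water}
\sum_{j=1}^n(t-\pi_j)_+=\pi_0,\qquad\text{where $\pi$ is uniform on $\Delta$}.
\end{equation}
Consequently, $\Pr(n^{3/2}h>s)\to e^{-s^2/2}$ for every $s>0$.
\end{lemma}

Equation~\eqref{eq:water} says that $t$ is the level reached when a volume $\pi_0$ of water is poured over columns of heights $\pi_1,\dots,\pi_n$.

\paragraph{Proof sketch.}
Break ties with the dummy at random and apply Lemma~\ref{lem:uniform}. The dummy attracts demand only from unpaid goods, and all unpaid goods have share $h$. This gives~\eqref{eq:water}. To deduce Theorem~\ref{thm:exact}, we use~\eqref{eq:F} to place $nh$ roughly between $e^{-\beta\Bs}$ and $e^{-\alpha\Bs}$. Since $nh$ has order $n^{-1/2}$, the bounds~\eqref{eq:main} follow.

\begin{remark}
For uniform values, $\alpha=\beta=1$, and~\eqref{eq:compare} below gives $\Bs=-\log(nh)+o_p(1)$. Hence $\Pr(\Bef-\frac12\log n\le t)\to\exp(-\frac12e^{-2t})$. The limit law of $h$ used here also appears in the proofs of~\cite{Wu}.
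\end{remark}

\section{Conclusion}

The linear regimes for $q\ge1$ follow from one propagation argument. The logarithmic regime follows from a bijection and a water level. We chose $\rho$ for convenience, and some intermediate estimates of~\cite{Wu} have better exponents than ours, although the theorems are the same. It would be interesting to find the true order of $\Bef-(n-r)$ for $q,r\ge1$. The dummy good may help there, since Lemma~\ref{lem:uniform} does not require the coordinates of a value vector to be independent or identically distributed.

\appendix

\section{Proofs for Section~\ref{sec:nonzero}}\label{app:nonzero}

\subsection{The sparse case: $q=0$}

\begin{proof}[of Lemma~\ref{lem:sparse}]
(a) The $\eta_i$ are independent, and each is dominated by an exponential variable of rate $\alpha m$. The formula for the mean of an exponential order statistic gives
\[
\E\eta\le\frac1{\alpha m}\sum_{k=0}^m\frac1{n-k}\le\frac2{\alpha(n-m)}.
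\]
(b) This is the union bound of~\cite{Wu}. For fixed $U$, the $m$ summands are independent and dominated by exponential variables of rate $\mu=\alpha(n-m)$. Such a variable $Y$ has $\E e^{\mu Y/2}=2$, so the sum exceeds $z$ with probability at most $2^me^{-\mu z/2}$. There are at most $2^n$ sets $U$, and $4^ne^{-\mu z/2}\to0$ for $z=3/(\alpha(1-\lambda))$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:nonzero} for $q=0$]
\emph{Upper bound.} In a balanced outcome, some agent is unpaid. Her utility is at most one and she envies nobody, so every payment is at most one. Let $U$ be the set of the $n-m$ agents without a good. No $i\in U$ envies the holder of $g$, so that holder is paid at most $1-\max_{i\in U}v_i(g)$. By Lemma~\ref{lem:sparse}(b), w.h.p.\ every balanced outcome costs at most $n-m+O(1)$.

\emph{Lower bound.} In any EF outcome, at most $m$ agents hold goods. Thus some agent with $\eta_i\le\eta$ holds none. She does not envy the holder of her favorite good, so she is paid at least $1-\eta$. At least $n-m$ agents hold no good, and none of them envies her. The cost is therefore at least $(n-m)(1-\eta)$, which is $n-m-O_p(1)$ by Lemma~\ref{lem:sparse}(a).\qed
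\end{proof}

\subsection{The case $q\ge1$}

\begin{proof}[of Lemma~\ref{lem:like}]
An agent likes a small set if she values each of its goods at least $1-\varepsilon/d$. For large $n$, this has probability at least $(\alpha\varepsilon/d)^d=\rho$. These events are independent for distinct agents and for disjoint sets. Hence every count in (a)--(c) is a sum of $n$ independent indicators. Its mean is at least $\rho n$ in (a) and (c), and at most $n(1-\rho)^L\le n/(\rho L)\le\rho n/4$ in (b).

By Hoeffding's inequality, a given count differs from its mean by $\rho n/4$ or more with probability at most $2e^{-\rho^2n/8}=2\exp(-n^{3/5}/8)$. The number of counts is at most
\[
(m+1)^d+(m+1)^{dL}+n=\exp\bigl(O(n^{2/5}\log n)\bigr).
\]
So w.h.p.\ none of them deviates this much. Since $L\le\rho n/2$ for large $n$, all three claims follow.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:spread}]
Choose $T_i\subseteq A_i$ of size $\min\{|A_i|,d\}$ and put $t_i=|T_i|+x_i$. Let $\tau=d$ in part (i) and $\tau=\max_it_i$ in part (ii). In both parts, some agent $k$ has $t_k\ge\tau$. We claim that
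\begin{equation}\label{eq:step}
\text{if $i$ likes $T_j$, then}\quad t_i\ge\min\{\tau,\,t_j-\varepsilon\}.
\end{equation}
If $|A_i|>d$, we are in part (i) and $t_i\ge d=\tau$. Otherwise, EF gives
\[
t_i\ge v_i(A_i)+x_i\ge v_i(T_j)+x_j\ge t_j-\varepsilon.
\]
This proves~\eqref{eq:step}.

By (a), there are $L$ agents $j$ who like $T_k$, and each has $t_j\ge\tau-\varepsilon$. Their sets $T_j$ are disjoint. By (b) and~\eqref{eq:step}, fewer than $\rho n/2$ agents have $t_i<\tau-2\varepsilon$. Part (i) follows because $\sum_ix_i\ge\sum_it_i-m$ and $dn-m=n-r$.

In part (ii), the sets $T_j$ are the fixed bundles. By (c), every agent $i$ likes some $T_j$ with $t_j\ge\tau-2\varepsilon$. Hence $\tau-3\varepsilon\le t_i\le\tau$ for all $i$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:nonzero} for $q\ge1$]
Assume the event of Lemma~\ref{lem:like}. Since $m>qn$, every outcome has a bundle of at least $d$ goods. So Lemma~\ref{lem:spread}(i) gives $\Bef\ge n-r-o(n)$. In a balanced outcome, an unpaid agent has $|A_i|+x_i\le d$. By Lemma~\ref{lem:spread}(ii), every agent has $|A_i|+x_i\le d+3\varepsilon$. The cost is thus at most $(d+3\varepsilon)n-m=n-r+o(n)$.\qed
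\end{proof}

\section{Proofs for Section~\ref{sec:exact}}\label{app:exact}

\subsection{Singleton reduction and computation}

\begin{proof}[of Lemma~\ref{lem:pivot}]
Let $\Phi(y)=\sum_iu_i(y)-\frac n{n+1}\sum_jy_j$. Adding a constant to all coordinates does not change $\Phi$. When $\max_jy_j=0$, we have $\Phi(y)\ge\sum_i\min_jw_i(j)+\frac n{n+1}\sum_j|y_j|$. Hence $\Phi$ has a minimizer $y$, and we may take $y_0=0$.

Consider any $s\ge1$ agents, and let $T$ be the set of goods demanded by at least one of them. Lower $y$ on $T$ by a small $t>0$. Then $u_i$ drops by $t$ for these agents and rises for nobody, so minimality gives $-st+\frac n{n+1}|T|t\ge0$. Thus $|T|\ge s+1$. With $s=1$, this is the second claim. It also shows that Hall's condition holds after deleting any one good, which is the first claim.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:dummy}]
Replacing good $j$ by the dummy never lowers the value of an assignment, so $x\ge0$ by~\eqref{eq:pivot}. Since $x$ supports $\one-e_0$, it is the payment vector of an EF singleton outcome.

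Now let an EF singleton outcome pay $z_j$ to the holder of $j$, and put $z_0=0$. As $z\ge0$, we have $w_i(0)\le\max_{j\in M}(v_i(j)+z_j)$. So every agent demands her own good at $z$, and $z$ supports $\one-e_0$. By~\eqref{eq:dual},
\[
W(\one-e_j)+(\one-e_j)\cdot z\le\sum_iu_i(z)=W(\one-e_0)+(\one-e_0)\cdot z,
\]
which says that $x_j\le z_j$. Subtracting a common amount from all payments preserves EF, so $\min_{j\in M}x_j=0$.

The computation is that of~\cite{HS,Choo} and of Algorithm~2 in~\cite{Wu}. Find a maximum-weight perfect matching $\sigma:N\to M$. Equality in~\eqref{eq:dual} forces each agent $i$ to demand $\sigma(i)$ at $x$. Hence $x$ is the least nonnegative solution of the constraints $z_{\sigma(i)}-z_j\ge v_i(j)-v_i(\sigma(i))$ for $i\in N$ and $j\in M$. Give the arc $\sigma(i)\to j$ the weight on the right-hand side. The system is feasible, so no cycle has positive weight. Its least nonnegative solution at $j$ is the largest weight of a possibly empty path from $j$. The Floyd--Warshall algorithm finds these weights in $O(n^3)$ time.

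Finally, assume the event of Lemma~\ref{lem:like} with $d=2$. Our outcome is balanced, so Lemma~\ref{lem:spread}(ii) gives $\max_jx_j\le3\varepsilon=O(n^{-1/10})$ and $\Bs=o(n)$. Every nonsingleton EF outcome has a bundle of at least two goods, and so costs at least $n-o(n)$ by Lemma~\ref{lem:spread}(i). Thus $\Bef=\Bs$ for large $n$.\qed
\end{proof}

\subsection{The logarithmic compensation scale}

\begin{proof}[of Lemma~\ref{lem:uniform}]
The counting strategy is that of~\cite{Xu}. Take $n+k$ i.i.d.\ agents. For each set $S$ of $n$ agents, let $y^S$ be its pivot vector. This vector is independent of the other $k$ agents, so almost surely each of them demands exactly one good at $y^S$. Let $\ell^S_j$ be the number of them who demand $j$.

The map $S\mapsto\ell^S$ is almost surely injective. Indeed, in the market of all $n+k$ agents, $y^S$ supports $\ell^S+\one-e_j$ for every $j$. So $\ell^S$ determines $y^S$ by~\eqref{eq:pivot}. In turn, $y^S$ determines $S$ as the set of agents who demand at least two goods.

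There are $\binom{n+k}n$ sets $S$, and equally many vectors in $\mathbb Z_{\ge0}^{n+1}$ with sum $k$. So each vector occurs exactly once. All the $\ell^S$ have the same law by symmetry, and this law is therefore uniform. Now fix $S=[n]$ and let $k\to\infty$. The law of large numbers gives $\ell^S/k\to\pi$, while the law of $\ell^S/k$ tends to the uniform law on $\Delta$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:level}]
If $x_j\ge x_k$, exchanging $V_j$ and $V_k$ turns a win for $k$ into a win for $j$, so $p_j\ge p_k$. Hence every $j\in M$ with $x_j=0$ has $p_j=h$.

Fix $n$. For $\delta>0$, raise $w_i(0)$ by $\delta U_i$, where the $U_i$ are independent and uniform on $[0,1]$. The value vectors are now i.i.d.\ with a density. Let $y^\delta$ be their pivot vector, and let $\pi^\delta$ be the vector of Lemma~\ref{lem:uniform}, which is uniform on $\Delta$. By~\eqref{eq:pivot}, $|y^\delta_j-x_j|\le\delta$ for all $j$.

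Condition on the $n$ agents and let $\delta\to0$. The further agent has values $(\max_jV_j+\delta U,V_1,\dots,V_n)$. Almost surely a unique good $J\in M$ maximizes $V_j+x_j$, so for small $\delta$ she demands no good other than $J$ or $0$. If $x_J>0$, then $V_J+x_J>\max_jV_j$ because $x\ge0$, and for small $\delta$ she demands only $J$. By bounded convergence, for $j\in M$,
\[
\pi^\delta_j\le p_j+o(1)\quad\text{if }x_j=0,\qquad\quad
\pi^\delta_j=p_j+o(1)\quad\text{if }x_j>0.
\]
In the first case $p_j=h$, and in the second $p_j\ge h$. In both cases it follows that $(h-\pi^\delta_j)_+=p_j-\pi_j^\delta+o(1)$. Summing over $j\in M$ gives
\[
\sum_{j=1}^n(h-\pi^\delta_j)_+-\pi^\delta_0\longrightarrow0.
\]
The pairs $(h,\pi^\delta)$ lie in a compact set, so they converge in law along some sequence $\delta\to0$. The limit is a coupling of $h$ with a uniform $\pi$ in which $h$ solves~\eqref{eq:water} almost surely. The left side of~\eqref{eq:water} is strictly increasing in $t$ wherever it is positive, and $\pi_0>0$ almost surely. So the solution is unique.

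In this coupling, write $\pi_j=E_j/Z$, where $E_0,\dots,E_n$ are independent exponential variables of rate one and $Z$ is their sum. For $t>0$,
\[
\Pr(Zh>t)=\Pr\Bigl(E_0>\sum_{j=1}^n(t-E_j)_+\Bigr)
=\bigl(\E e^{-(t-E_1)_+}\bigr)^n=\bigl((1+t)e^{-t}\bigr)^n .
\]
For $t=s/\sqrt n$, this tends to $e^{-s^2/2}$ as $n\to\infty$. Since $Z/n\to1$ in probability, the last claim follows.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:exact} for $q=1$]
By Lemma~\ref{lem:dummy}, it remains to prove~\eqref{eq:main} with $\Bs$ in place of $\Bef$. As in~\cite{Wu}, choose $k\in M$ with $x_k=0$ and condition on $V_k=1-s$ to get
\[
h=p_k=\int_0^1f(1-s)\prod_{j\in M\setminus\{k\}}F(1-s-x_j)\,ds .
\]
The upper bound in~\eqref{eq:F} gives $h\le\beta e^{-\alpha\Bs}/(\alpha(n-1))$.

For the other direction, Lemma~\ref{lem:dummy} provides a deterministic $\kappa=O(n^{-1/10})$ such that w.h.p.\ $n^{-1/2}+\max_jx_j\le\kappa$. Put $\beta_n=\beta/(1-\beta\kappa)$. Since $\log(1-z)\ge-z/(1-z)$ for $0\le z<1$, the lower bound in~\eqref{eq:F} gives $F(1-u)\ge e^{-\beta_nu}$ for $0\le u\le\kappa$ and large $n$. Keeping only $s\le n^{-1/2}$ in the integral, we obtain
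\[
h\ge\alpha e^{-\beta_n\Bs}\int_0^{n^{-1/2}}e^{-\beta_nns}\,ds .
\]
Together, the two bounds show that w.h.p.
\begin{equation}\label{eq:compare}
(1-o(1))\,\frac\alpha\beta\,e^{-\beta_n\Bs}\le nh\le(1+o(1))\,\frac\beta\alpha\,e^{-\alpha\Bs}.
\end{equation}
By Lemma~\ref{lem:level}, $-\log(nh)=\frac12\log n+O_p(1)$. Also $1/\beta_n=1/\beta-\kappa$ and $\kappa\log n\to0$. Taking logarithms in~\eqref{eq:compare} now proves~\eqref{eq:main}.\qed
\end{proof}

\end{document}
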